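\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\mathchardef\mhyphen="2D
\DeclareMathOperator{\les}{(31\mhyphen 2)}
\DeclareMathOperator{\res}{(2\mhyphen 13)}
\DeclareMathOperator{\des}{des}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Andre}{\mathfrak{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\slot}{\mathord{\circ}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tP}{\mathsf{P}}

\title[Andr\'e permutations and a transfer of weights]
{Andr\'e permutations, $(p,q)$-Eulerian polynomials and a transfer of weights}
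\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019 Pan and Zeng showed that the $k$th $\gamma$-coefficient of Br\"and\'en's $(p,q)$-Eulerian polynomial, divided by $(p+q)^k$, counts Andr\'e permutations by two vincular patterns. This also settled a question of Han on $q$-Euler numbers. We give a short proof of their theorems that uses no action on permutations. In the Fran\c{c}on--Viennot construction each valley opens two slots. While both are vacant, we give the weight of the left one to the right one. The total weight does not change, and only the Andr\'e permutations survive.
\end{abstract}

\maketitle

\section{Introduction}

The Euler numbers $E_n$, defined by $\sum_{n\geq 0}E_nx^n/n!=\tan x+\sec x$, count several families of permutations, among them the Andr\'e permutations of Foata and Sch\"utzenberger~\cite{FS73}. Han~\cite{Han20} introduced a $q$-analogue $E_n(q)$ through a continued fraction and asked what it enumerates. Pan and Zeng~\cite{PZ21} found the answer for the three-variable polynomials $D_n(p,q,t)$ given by
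\begin{equation}\label{eq:J}
\sum_{n\geq 0}D_{n+1}(p,q,t)\,x^n
=\cfrac{1}{1-b_0x-\cfrac{\lambda_1x^2}{1-b_1x-\cfrac{\lambda_2x^2}{1-\cdots}}},
\end{equation}
where, with $[h]_{p,q}=p^{h-1}+p^{h-2}q+\cdots+q^{h-1}$,
\begin{equation}\label{eq:coeff}
b_i=[i+1]_{p,q},\qquad
\lambda_i=\binom{i+1}{2}_{p,q}t=\frac{[i]_{p,q}\,[i+1]_{p,q}}{p+q}\,t.
\end{equation}
Han's numbers are $E_n(q)=D_n(1,q,1)=D_n(q,1,1)$.

Let $n\geq 1$ and let $\Sym_n$ be the set of permutations $\sigma=\sigma_1\ldots\sigma_n$ of $\{1,\ldots,n\}$. We always border a permutation by $\sigma_0=\sigma_{n+1}=0$.

\begin{defn}
A letter $\sigma_i$ ($1\leq i\leq n$) is a \emph{valley} if both of its neighbours exceed it, a \emph{double ascent} if only the right one does, a \emph{double descent} if only the left one does, and a \emph{peak} if neither does.
\end{defn}

The number $\des\sigma$ of indices $1\leq i<n$ with $\sigma_i>\sigma_{i+1}$ is therefore the number of valleys plus the number of double descents.

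\begin{defn}
Write $\sigma_{[j]}$ for the permutation that remains when the letters larger than $j$ are erased from $\sigma$. We call $\sigma\in\Sym_n$ an \emph{Andr\'e permutation} if none of $\sigma_{[1]},\ldots,\sigma_{[n]}$ has a double descent.
\end{defn}

Because of the border, this condition also prevents $\sigma_{[j]}$ from ending with a descent. Denote by $\Andre_n$ the set of Andr\'e permutations in $\Sym_n$, and by $\GG_{n,k}$ the set of permutations in $\Sym_n$ with $k$ valleys and no double descent. Then $\Andre_{n,k}=\Andre_n\cap\GG_{n,k}$ consists of the Andr\'e permutations with $k$ descents. The two pattern statistics are
\begin{align*}
\les\sigma&=\#\{(i,m): 2\leq i<m\leq n,\ \sigma_{i-1}>\sigma_m>\sigma_i\},\\
\res\sigma&=\#\{(m,i): 1\leq m<i<n,\ \sigma_i<\sigma_m<\sigma_{i+1}\}.
\end{align*}
Br\"and\'en's polynomials~\cite{Bra08}, in the form used in \cite{SZ12,PZ21}, are
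\[
A_n(p,q,t)=\sum_{\sigma\in\Sym_n}p^{\res\sigma}q^{\les\sigma}t^{\des\sigma}.
\]
We also put
\[
\gamma_{n,k}(p,q)=\sum_{\sigma\in\GG_{n,k}}p^{\res\sigma}q^{\les\sigma},\qquad
d_{n,k}(p,q)=\sum_{\sigma\in\Andre_{n,k}}p^{\res\sigma}q^{\les\sigma-k}.
\]

We shall reprove both main results of Pan and Zeng \cite[Theorems~2 and~3]{PZ21}.

\begin{thm}[Pan and Zeng]\label{thm:1}
For every $n\geq 1$,
\begin{align}
A_n(p,q,t)&=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\gamma_{n,k}(p,q)\,t^k(1+t)^{n-1-2k}\label{eq:gamma}\\
&=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}(p+q)^k\,d_{n,k}(p,q)\,t^k(1+t)^{n-1-2k}.\label{eq:andre}
\end{align}
\end{thm}

\begin{rem}
The case $p=q=1$ goes back to \cite{FS73}. Br\"and\'en~\cite{Bra08} obtained \eqref{eq:gamma} in an equivalent form and conjectured that $(p+q)^k$ divides $\gamma_{n,k}(p,q)$. Shin and Zeng~\cite{SZ12} confirmed this, and \eqref{eq:andre} identifies the quotient.
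\end{rem}

\begin{thm}[Pan and Zeng]\label{thm:2}
For every $n\geq 1$,
\begin{equation}
D_n(p,q,t)=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}d_{n,k}(p,q)\,t^k
=\sum_{\sigma\in\Andre_n}p^{\res\sigma}q^{\les\sigma-\des\sigma}t^{\des\sigma}.
\end{equation}
\end{thm}

The proof in \cite{PZ21} combines the modified Foata--Strehl action, a continued fraction from \cite{SZ12}, and a second action that carries a letter across a valley. The second action takes most of the work. It is defined in three cases, its effect on the patterns is checked in each case, the moves are composed in a prescribed order, and an algorithm inverts the result. As far as we know no other proof has appeared, and the recent refinement by Xu and Zeng~\cite{XZ26} uses the same action.

Our proof needs neither action. We keep only the Fran\c{c}on--Viennot construction~\cite{FV79}, which already underlies the continued fraction of \cite{SZ12}, and we prove what we need of it in Section~\ref{sec:slots}. The new step is the proof of Proposition~\ref{prop:key}, where we move weights instead of letters. The only result quoted without proof is Flajolet's expansion of a continued fraction into Motzkin paths, which serves to read the definition \eqref{eq:J}.

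\section{Proof of the main theorems}

\subsection{Slots and the Fran\c{c}on--Viennot construction}\label{sec:slots}

The material of this subsection is classical; see \cite{FV79}, and \cite{SZ10,SZ12} for the $(p,q)$-weights.

For $\sigma\in\Sym_n$ and $0\leq j\leq n$, let $\sigma^{(j)}$ be the word obtained from $\sigma$ by replacing each maximal factor of letters larger than $j$ by a symbol $\slot$, called a \emph{slot}. Thus $\sigma^{(0)}=\slot$ and $\sigma^{(n)}=\sigma$. The passage from $\sigma^{(j-1)}$ to $\sigma^{(j)}$, called \emph{step $j$}, replaces one slot by
\begin{equation}\label{eq:rules}
\slot\,j\,\slot,\qquad j\,\slot,\qquad \slot\,j\qquad\text{or}\qquad j,
\end{equation}
according as $j$ is a valley, a double ascent, a double descent or a peak of $\sigma$. We say that the step \emph{uses} the old slot and \emph{creates} the slots shown in \eqref{eq:rules}. We set $w_j=\tV,\tA,\tD,\tP$ in the four respective cases, and call $w=w_1\ldots w_n$ the \emph{type} of $\sigma$.

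Conversely, start from $\slot$ and make replacements \eqref{eq:rules} for $j=1,\ldots,n$ so that no slot is left. The result is a permutation $\sigma$, and the intermediate words are the $\sigma^{(j)}$. Indeed, two slots are always separated by a letter, and each slot present after step $j$ grows into a nonempty word of letters larger than $j$.

The number of slots just before step $j$ depends only on the type. It is
\[
h_j=1+\#\{i<j:w_i=\tV\}-\#\{i<j:w_i=\tP\}.
\]
Hence the types are exactly the words $w\in\{\tV,\tA,\tD,\tP\}^n$ with $h_1,\ldots,h_n\geq 1$ and $h_{n+1}=0$. Moreover, the set $\Sym(w)$ of permutations of type $w$ is in bijection with the ways of choosing one of the $h_j$ slots at each step $j$.

Give the weight $p^rq^l$ to a slot that has $l$ slots on its left and $r$ slots on its right in the current word. The weights of the slots available at step $j$ add up to $[h_j]_{p,q}$.

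\begin{lem}\label{lem:FV}
The product of the weights of the slots used in building $\sigma$ is $p^{\res\sigma}q^{\les\sigma}$. Consequently, for every type $w$,
\begin{equation}\label{eq:H}
\sum_{\sigma\in\Sym(w)}p^{\res\sigma}q^{\les\sigma}=H(w),\qquad\text{where}\quad H(w):=\prod_{j=1}^n[h_j]_{p,q}.
\end{equation}
\end{lem}

\begin{proof}
The slots available at step $j$ stand for the maximal factors of letters $\geq j$ in $\sigma$, and the step uses the one containing $j$. The factors to the left of this one correspond, through their right ends, to the adjacent pairs $\sigma_{i-1}>j>\sigma_i$ on the left of $j$. The factors to its right correspond, through their left ends, to the adjacent pairs $\sigma_i<j<\sigma_{i+1}$ on the right of $j$. Summed over $j$, the numbers of these pairs are $\les\sigma$ and $\res\sigma$. Summing over all choices of slots gives \eqref{eq:H}.
\end{proof}

\subsection{Twin slots and the transfer of weights}

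\begin{defn}
The two slots created by a valley are called \emph{twins} for as long as neither of them has been used.
\end{defn}

There is no slot between two twins. Different pairs of twins are disjoint, since they were created at different steps. Once a twin is used, its partner becomes an ordinary slot.

The next lemma expresses in terms of slots a known description of Andr\'e permutations; compare \cite{FS73} and \cite[Proposition~3]{PZ21}.

\begin{lem}\label{lem:twins}
A permutation $\sigma$ without double descent is an Andr\'e permutation if and only if no step uses a left twin.
\end{lem}

\begin{proof}
Let $1\leq a\leq j\leq n$. The word $\sigma_{[j]}$ is $\sigma^{(j)}$ with its slots erased, and the slot used at step $a$ lay between two letters smaller than $a$ (possibly border zeros). So the neighbour of $a$ on a given side in $\sigma_{[j]}$ exceeds $a$ exactly when step $a$ created a slot on that side and this slot has been used by the end of step $j$. As $\sigma$ has no double descent, only valleys create a slot on their left. Hence $a$ is a double descent of $\sigma_{[j]}$ if and only if $a$ is a valley of $\sigma$ and, after step $j$, its left slot has been used but its right slot has not. Such a $j$ exists exactly when the left slot is the first of the two to be used.
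\end{proof}

\begin{prop}\label{prop:key}
If the type $w$ has $k$ letters $\tV$ and no letter $\tD$, then
\begin{equation}\label{eq:key}
\Bigl(\frac{p+q}{q}\Bigr)^{k}\sum_{\sigma\in\Sym(w)\cap\Andre_n}p^{\res\sigma}q^{\les\sigma}=H(w).
\end{equation}
\end{prop}

\begin{proof}
At each step, define \emph{new weights} on the available slots by handing the weight of every left twin to its partner. Since twins are consecutive slots, their weights change as follows:
\[
\bigl(p^{r+1}q^{l-1},\ p^rq^l\bigr)\longmapsto\Bigl(0,\ \frac{p+q}{q}\,p^rq^l\Bigr).
\]
The other slots keep their weights. Let the new weight of $\sigma\in\Sym(w)$ be the product of the new weights of the slots used in building it. We compute the total new weight of $\Sym(w)$ in two ways.

The new weights at step $j$ depend on the earlier choices, but their sum is always $[h_j]_{p,q}$. Summing over the choice at step $n$, then over the choice at step $n-1$, and so on, we find that the total is $H(w)$.

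On the other hand, by Lemma~\ref{lem:twins} the new weight of $\sigma$ is $0$ unless $\sigma$ is an Andr\'e permutation. If it is one, then each of its $k$ pairs of twins is broken up by the use of the right twin, because every slot is eventually used. So exactly $k$ steps gain the factor $(p+q)/q$, and the others keep their weights. By Lemma~\ref{lem:FV}, the total is the left side of \eqref{eq:key}.
\end{proof}

\begin{ex}
The table follows the Andr\'e permutation $31524$, of type $w=\tV\tV\tP\tP\tP$. Pairs of twins are underlined together with their valley.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
j&\sigma^{(j-1)}&\text{weights}&\text{new weights}&\text{slot used}\\\hline
1&\slot&1&1&\text{first}\\
2&\underline{\slot\,1\,\slot}&p,\ q&0,\ p+q&\text{second}\\
3&\slot\,1\,\underline{\slot\,2\,\slot}&p^2,\ pq,\ q^2&p^2,\ 0,\ pq+q^2&\text{first}\\
4&3\,1\,\underline{\slot\,2\,\slot}&p,\ q&0,\ p+q&\text{second}\\
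5&3\,1\,\slot\,2\,4&1&1&\text{first}\\\hline
\end{array}
\]
Its weight is $p^2q^2$ and its new weight is $(p+q)^2p^2$. The other Andr\'e permutations of this type, $41523$ and $51423$, have new weights $(p+q)^2pq$ and $(p+q)^2q^2$. The three new weights add up to $[2]_{p,q}[3]_{p,q}[2]_{p,q}=H(w)$.
\end{ex}

\subsection{Proof of Theorem~\ref{thm:1}}

Let $\WW_{n,k}$ be the set of types of length $n$ with $k$ letters $\tV$ and no letter $\tD$. Summing \eqref{eq:H} and \eqref{eq:key} over this set gives
\begin{equation}\label{eq:both}
\gamma_{n,k}(p,q)=\sum_{w\in\WW_{n,k}}H(w)=(p+q)^k\,d_{n,k}(p,q).
\end{equation}
A word of $\WW_{n,k}$ has $k+1$ letters $\tP$, and hence $n-1-2k$ letters $\tA$. The types of length $n$ are obtained, once each, by taking a word in some $\WW_{n,k}$ and changing any subset of its letters $\tA$ into $\tD$. Each change preserves all the $h_j$ and adds one to the number of descents, which is initially $k$. So \eqref{eq:H} yields
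\[
A_n(p,q,t)=\sum_k t^k(1+t)^{n-1-2k}\sum_{w\in\WW_{n,k}}H(w).
\]
Together with \eqref{eq:both}, this gives \eqref{eq:gamma} and \eqref{eq:andre}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}

A \emph{Motzkin path} goes from height $0$ to height $0$ by steps $+1$, $0$, $-1$ and never reaches a negative height. Give these three steps the weights $a_i$, $b_i$, $c_i$ when they start at height $i$, and give a path the product of the weights of its steps. Flajolet's theorem~\cite[Theorem~1]{Fl80} states that the generating function of the weighted paths, with $x$ marking the length, is the continued fraction on the right of \eqref{eq:J} with $\lambda_i=a_{i-1}c_i$.

Every type has $w_n=\tP$ and $h_n=1$. Delete this last letter and read $\tV,\tA,\tP$ as $+1,0,-1$. This maps $\bigcup_k\WW_{n,k}$ bijectively onto the Motzkin paths of length $n-1$, and the $j$th step starts at height $h_j-1$. By \eqref{eq:both},
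\[
\sum_k d_{n,k}(p,q)\,t^k=\sum_k\sum_{w\in\WW_{n,k}}\Bigl(\frac{t}{p+q}\Bigr)^k\prod_{j=1}^{n-1}[h_j]_{p,q}.
\]
This is the total weight of those paths for
\[
a_i=\frac{t}{p+q}\,[i+1]_{p,q},\qquad b_i=c_i=[i+1]_{p,q}.
\]
The resulting $b_i$ and $\lambda_i=a_{i-1}c_i$ are those of \eqref{eq:coeff}, so the sum equals $D_n(p,q,t)$. The second equality of the theorem is the definition of $d_{n,k}(p,q)$.\qed

\begin{rem}
The factor $p+q$ has the same origin here as in \cite{PZ21}. The letter that Pan and Zeng carry across a valley, trading a pattern $31\mhyphen2$ for a pattern $2\mhyphen13$, is the one that breaks up the twins of that valley. Moving it requires rearranging the larger letters and keeping track of the other valleys. We avoid this because the total weight of the later steps does not depend on which slot was chosen.
\end{rem}

\begin{rem}
Since \eqref{eq:H} and \eqref{eq:key} hold for each type separately, \eqref{eq:both} can be refined by any statistic that depends only on the sets of peaks and valleys. Taking the sum of the peaks other than $n$ minus the sum of the valleys gives the refinement of Xu and Zeng~\cite[Section~5.3]{XZ26}, in whose notation $p$ and $q$ are interchanged.
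\end{rem}

\end{document}
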